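# A short proof of Joye's adiabatic theorem for singularly perturbed Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joye proved that the adiabatic theorem holds for $H_0(t)+\varepsilon H_1(t)$, with error $O(\varepsilon)$ in operator norm, even when the unbounded term $\varepsilon H_1$ closes the spectral gap of $H_0$. We prove the full theorem from two commutator identities and the mean value inequality for one scalar function. The proof uses no Volterra equation, no block-by-block estimates, and no information about the range or off-diagonal structure of the solution of the commutator equation. It needs fewer hypotheses than the original and gives an explicit constant.

## 1. The theorem

Let $\mathcal H$ be a Hilbert space, with inner product linear in the second argument. Throughout, $t\in[0,1]$, a prime denotes $d/dt$, and the argument $t$ is usually omitted. A family $A(t)$ with a fixed domain is *strongly $C^k$* if $t\mapsto A(t)\varphi$ is $C^k$ for every $\varphi$ in that domain.

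**(A1)** $H_0(t)$ and $H_1(t)$ are self-adjoint on $t$-independent domains $D_0$ and $D_1$. The family $H_0$ is strongly $C^2$, and $H_1$ is strongly $C^1$.

**(A2)** A positively oriented contour $\Gamma$ lies in the resolvent set of every $H_0(t)$ and encircles a bounded part of its spectrum. Write
$$
R=(H_0-\lambda)^{-1}\quad(\lambda\in\Gamma),\qquad P=\frac{i}{2\pi}\oint_\Gamma R\,d\lambda,\qquad Q=1-P .
$$
The ranges of $P$ and $P'$ lie in $D_1$, and $H_1(0)P'$ is strongly continuous.

**(A3)** With $G=H_1P-iP'P$, the range of $RG$ lies in $D_1$, and $\sup_{t,\lambda}\|H_1(0)RG\|<\infty$.

**(A4)** For each $\varepsilon>0$ under consideration, the operator $H_0+\varepsilon H_1$ on $D_0\cap D_1$ has a self-adjoint extension $H=H(t,\varepsilon)$ which is strongly $C^1$ on a $t$-independent domain $D$.

Here $P$ is an orthogonal spectral projection of $H_0$, possibly of infinite rank. It commutes with $R$, its range lies in $D_0$, and $H_0P$ is bounded and self-adjoint. Define, initially on $D_1$,
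$$
B=QH_1P+PH_1Q-i[P',P].
$$

**Theorem.** *Assume (A1)–(A4). Then $B$ extends to a bounded self-adjoint operator, and the equations*
$$
i\varepsilon U'=HU,\qquad i\varepsilon V'=(H-\varepsilon B)V,\qquad U(0)=V(0)=1 \tag{1}
$$
*have unique unitary solutions, in the strong sense on $D$. For all $t\in[0,1]$,*
$$
V(t)P(0)=P(t)V(t)\qquad\text{and}\qquad \|U(t)-V(t)\|\le c\,\varepsilon ,
$$
*where the constant $c$, given in (10), does not depend on $\varepsilon$.*

This contains the main result of Joye [J, Proposition 2.1], including the intertwining property. We use the numbering of the arXiv version of [J]. In his notation $B=H_1^a-K_0$, so $U$ and $V$ are exactly his evolutions. His hypotheses D, R$_0$, R$_1$ and $\overline{\mathrm R}$ consist of (A1)–(A4) and three further requirements:

* $H_0+\varepsilon H_1$ is essentially self-adjoint, so that $H$ is its closure.
* $H$ is bounded below.
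* (A3) holds separately for each of the two summands of $G$. These are his conditions (2.5)–(2.8).

Beyond elementary operator theory, we quote one result. As in [J], it serves only to ensure that $U$ and $V$ exist.

**Kato's existence theorem** ([K53]; see [SG] for this form of the hypothesis). *Let $A(t)$ be self-adjoint and strongly $C^1$ on a fixed domain $D$. There is a unique family of unitaries $W(t)$ with $W(0)=1$ such that, for every $\varphi\in D$, the curve $W(t)\varphi$ stays in $D$, is $C^1$, and satisfies $i(W\varphi)'=AW\varphi$.*

## 2. Previous work and what is new

The method of comparing $U$ with an evolution that intertwines the projections is due to Kato [K50]. Avron, Seiler and Yaffe [ASY] applied it to spectral bands, using a contour integral of the form $\oint R(\cdot)R\,d\lambda$ to solve a commutator equation.

Short proofs are known in neighbouring settings. In [AE] and [T, Chapter 2], $P$ is a spectral projection of the Hamiltonian that drives the system, which is generally false here. Bounded perturbations of order $\varepsilon$ are treated in [ES] and [BFGY]. The general comparison bound of [BFGY] also allows unbounded generators with bounded difference, but it leaves an oscillatory integral to be estimated, and that estimate is the difficulty here. For the theorem above, the only earlier proof I know is Joye's.

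The obstacle is that solutions of (1) lie in $D$ but need not lie in $D_0\cap D_1$. One therefore cannot write $Hu=H_0u+\varepsilon H_1u$. Joye deals with this by integrating by parts only on vectors in the range of $P$ (see the remark after his Lemma 2.5). He then recovers the other blocks of $V^*U$ one at a time.

The new proof rests on two observations.

1. Although $H$ does not split on $D$, the product $PH$ does, because it is a restriction of $(HP)^*$. This makes the commutator of the *full* Hamiltonian with $RGR$ computable on all of $D$, for each fixed $\lambda$.
2. That identity, read as an identity of forms, can be integrated over $\lambda$ and conjugated without any domain check. The result is a single corrector $X$ that works on the whole space.

The effect on the original argument is as follows.

| Step in [J] | Here |
|---|---|
| Regularity of $H_1P$ and its adjoint (Lemma 2.1, Appendix A) | Same idea, in Section 3 |
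| Intertwining, by a quoted theorem (Lemma 2.2) | Proved directly in Step 1 |
| Commutator equation for $H_0$ (Lemma 2.3a) | Replaced by Step 2 |
| Off-diagonality of its solution, by a triple contour integral (Lemma 2.3b, Appendix B) | Not needed |
| The solution maps into $D_0\cap D_1$ (Lemma 2.4) | Not needed |
| Integration by parts between $Q(0)$ and $P(0)$ (Lemma 2.5) | Not needed |
| Volterra equation and successive block estimates | One scalar derivative, Step 3 |

Several ingredients are borrowed. The contour integral is that of [ASY]. Solving a commutator equation only up to a small error is an idea of Avron and Elgart [AE]. The factor $1+\varepsilon X$ is the first step of the usual near-identity transformations of adiabatic perturbation theory [N, T]. Form commutators, and proving intertwining by differentiating $V^*PV$, are standard.

## 3. The objects in the theorem are well defined

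Give $D_j$ the graph norm of $H_j(0)$. By the closed graph theorem, $H_j(t):D_j\to\mathcal H$ is bounded, and a bounded operator on $\mathcal H$ with range in $D_j$ is bounded as a map into $D_j$. By the uniform boundedness principle, a strongly continuous family of bounded operators on a compact parameter set is uniformly bounded. Strongly $C^1$ families are therefore norm continuous, and the usual rules for differentiating products and inverses apply to them.

In particular, $R$ and $R^*=(H_0-\bar\lambda)^{-1}$ are strongly $C^2$ in $t$, with $R'=-RH_0'R$. Their derivatives are jointly strongly continuous in $(t,\lambda)$. Hence $P$ is strongly $C^2$.

Put $T=H_1P$. By (A2), $P'\varphi$ is continuous in $D_1$ for every $\varphi\in\mathcal H$. So $P(t)\varphi=P(0)\varphi+\int_0^tP'(s)\varphi\,ds$ is $C^1$ in $D_1$, and $T$ is bounded and strongly $C^1$. For $\varphi\in D_1$, the curve $T^*\varphi=PH_1\varphi$ is $C^1$, and taking inner products identifies its derivative as $(T')^*\varphi$. Since $T$ and $T'$ are uniformly bounded, this extends to all $\varphi\in\mathcal H$ by density. Thus $T^*$, $G$ and $G^*$ are also bounded and strongly $C^1$.

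Differentiating $P^2=P$ gives $P'=P'P+PP'$ and $PP'P=0$. Consequently
$$
GP=G,\qquad PG=PH_1P=G^*P,\qquad B=QG+G^*Q. \tag{2}
$$
So $B$ is bounded, self-adjoint and strongly $C^1$, and Kato's theorem provides $U$ and $V$. Finally, $H_1(t):D_1\to\mathcal H$ is uniformly bounded, so (A3) gives
$$
\sup_{t,\lambda}\|H_1RG\|<\infty. \tag{3}
$$

## 4. Proof of the theorem

For a bounded operator $S$, we read $[H,S]$ as the form
$$
\langle y,[H,S]x\rangle:=\langle Hy,Sx\rangle-\langle y,SHx\rangle,\qquad x,y\in D .
$$
This agrees with the ordinary commutator when $SD\subset D$, and it makes sense for every bounded $S$. If $[H,S]=M$ with $M$ bounded, complex conjugation gives $[H,S^*]=-M^*$.

Fix unit vectors $\varphi,\psi\in D$, and put $u=U\varphi$, $w=V\varphi$ and $v=V\psi$. If $S(t)$ is bounded and strongly $C^1$, the product rule and (1) give
$$
\langle v,Su\rangle'=\Big\langle v,\Big(S'+\tfrac i\varepsilon[H,S]-iBS\Big)u\Big\rangle, \tag{4}
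$$
$$
\langle v,Sw\rangle'=\Big\langle v,\Big(S'+\tfrac i\varepsilon[H,S]-i[B,S]\Big)w\Big\rangle. \tag{5}
$$

**Step 1: intertwining.** The range of $P$ lies in $D_0\cap D_1$, so $HP=H_0P+\varepsilon T$. Taking adjoints gives
$$
PH=H_0P+\varepsilon T^*\qquad\text{on all of }D. \tag{6}
$$
Hence $[H,P]=\varepsilon(T-T^*)$. Using (2) for the last equality,
$$
P'+\tfrac i\varepsilon[H,P]=P'+i(T-T^*)=i(G-G^*)=i[B,P].
$$
By (5), $\langle v,Pw\rangle$ is constant. Since $D$ is dense, $V^*PV=P(0)$, which is the intertwining property.

**Step 2: the corrector.** For $\lambda\in\Gamma$ let $Z=RGR$. Its range lies in $D_0\cap D_1$ by (A3), so
$$
(H-\lambda)Z=GR+\varepsilon H_1Z .
$$
Also $Z=ZP$, because $GP=G$ and $P$ commutes with $R$. So (6) gives, on $D$,
$$
Z(H-\lambda)=Z\big((H_0-\lambda)P+\varepsilon T^*\big)=RG+\varepsilon ZT^* .
$$
Subtracting,
$$
[H,Z]=GR-RG+\varepsilon\,(H_1Z-ZT^*). \tag{7}
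$$
The number $m=\sup_{t,\lambda}\|H_1Z-ZT^*\|$ is finite by (3). Define
$$
Y=\frac i{2\pi}\oint_\Gamma Z\,d\lambda,\qquad X=Y-Y^* .
$$
These operators do not depend on $\varepsilon$. They are bounded and strongly $C^1$, because $R$, $R^*$, $G$ and $G^*$ are.

For unit vectors $x,y\in D$, the function $\lambda\mapsto\langle y,([H,Z]-GR+RG)x\rangle$ is continuous, and by (7) its modulus is at most $\varepsilon m$. Integrate it over $\Gamma$ and use $GP-PG=QG$. This gives $[H,Y]=QG+\varepsilon E$ for a bounded operator $E$ with $\|E\|\le m|\Gamma|/2\pi$, where $|\Gamma|$ is the length of $\Gamma$. Conjugation gives $[H,Y^*]=-G^*Q-\varepsilon E^*$. By (2),
$$
[H,X]=B+\varepsilon(E+E^*). \tag{8}
$$

**Step 3: the estimate.** Let $f=\langle v,(1+\varepsilon X)u\rangle$. Apply (4) with $S=1+\varepsilon X$ and insert (8). The terms $iB$ and $-iB$ cancel, leaving
$$
f'=\varepsilon\,\big\langle v,\big(X'+i(E+E^*)-iBX\big)u\big\rangle . \tag{9}
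$$
The difference $f(t)-f(0)$ equals $\langle\psi,(V(t)^*U(t)-1)\varphi\rangle$ up to two terms, each of modulus at most $\varepsilon\sup_t\|X\|$. The mean value inequality therefore gives
$$
|\langle\psi,(V(t)^*U(t)-1)\varphi\rangle|\le c\,\varepsilon ,
$$
where
$$
c=2\sup_t\|X\|+\sup_t\|X'-iBX\|+\frac{m|\Gamma|}{\pi}. \tag{10}
$$
Since $D$ is dense and $V$ is unitary, $\|U-V\|=\|V^*U-1\|\le c\,\varepsilon$. ∎

## 5. Two remarks

**Moving contours.** As in Joye's hypothesis R$_1$, we took $\Gamma$ independent of $t$. The proof also allows contours $\Gamma_t$ of bounded length which stay uniformly away from the spectrum and enclose a continuously varying part of it. By Cauchy's theorem, $P(t)$ and $Y(t)$ can be computed with the fixed contour $\Gamma_s$ when $t$ is near $s$, so their regularity is unchanged. Identity (8) is derived at each fixed $t$.

**Hypothesis (A3) cannot be omitted.** Let $e_0,e_1,\dots$ be an orthonormal basis, let $Ne_n=ne_n$, and let $h=\sum_{n\ge1}n^{-2/3}e_n$. Take
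$$
H_0=P=|e_0\rangle\langle e_0|,\qquad H_1=N+|h\rangle\langle e_0|+|e_0\rangle\langle h| .
$$
Then (A1), (A2) and (A4) hold, with $B=H_1-N$ and $V=e^{-it(P/\varepsilon+N)}$. For $\varepsilon=1/n$ we have $BVe_n=\varepsilon^{2/3}Ve_0$. So (4) with $S=1$ gives
$$
\langle Ve_n,Ue_0\rangle'=-i\varepsilon^{2/3}\langle Ve_0,Ue_0\rangle .
$$
Put $\delta=\sup_t\|U-V\|$. Integrating over $[0,1]$ gives $\delta\ge\varepsilon^{2/3}(1-\delta)$. Hence $\delta\ge\varepsilon^{2/3}/2$, which is not $O(\varepsilon)$.
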